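# Slow Manifolds and Uniform Approximation of Solutions for Systems with Independent Small Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast processes in a physical or chemical model usually come with several small parameters whose relative sizes are unknown. The theorems of Tikhonov and Fenichel have been extended to such models when the parameters are either ordered in a hierarchy or comparable with each other. In this paper we remove both restrictions. If the Jacobian of the fast equations is strongly block D-stable, then a slow manifold exists whenever the largest parameter is small, and it attracts a neighbourhood of fixed size. It is $C^r$ jointly in the slow variables and the parameters, on a closed cube of parameter values. Solutions are approximated by those of the reduced system with a first order error, uniformly in the ratios of the parameters. We show that the condition on the Jacobian is also necessary. We further treat critical manifolds of saddle type, non-diagonal scalings and systems in non-standard form. The latter include reaction networks with an arbitrary detailed balanced fast part.

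## 1 Introduction

Models in chemistry, biology and electrical engineering often contain many fast processes, each with its own time constant. These constants are known to be small, but their ratios are rarely known. One would therefore like a model reduction whose validity does not depend on the ratios. The basic setting is
$$\dot x=f(x,y),\qquad \varepsilon_j\dot y_j=g_j(x,y),\quad j=1,\dots,m,\tag{1.1}$$
with $x\in\mathbb R^d$, $y_j\in\mathbb R^{n_j}$ and $\varepsilon_j>0$. The reduced system is obtained by solving $g(x,y)=0$ for $y=h_0(x)$ and substituting in the first equation. For $m=1$, this is justified by the convergence theorem of Tikhonov [22] and the slow manifold theorem of Fenichel [12].

For $m\ge2$, the existing theory prescribes how the parameters tend to zero. One line of work assumes a hierarchy $\varepsilon_1\ll\dots\ll\varepsilon_m$ [8, 16, 19, 22]. Another, begun by Khalil and Kokotović [18], assumes that all ratios $\varepsilon_i/\varepsilon_j$ are bounded and that the fast Jacobian is *block D-stable*. Abed introduced *strong* block D-stability and used it to remove the bound on the ratios for linear time-invariant systems [1, 2]. His results for linear time-varying systems in [2] still need the bound. For nonlinear systems there are stability criteria that assume suitable Lyapunov functions [17]. Recently, strong block D-stability has been characterised by Lyapunov-type conditions, again with applications to linear time-invariant systems [9]. To our knowledge, it has remained open whether the theorems of Tikhonov and Fenichel hold uniformly for independent parameters, and under which condition. The lack of a geometric theory for several independent parameters is pointed out in [4].

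To see the difficulty, consider
$$\dot x=y_1^2,\qquad \varepsilon_1\dot y_1=y_2,\qquad \varepsilon_2\dot y_2=-y_1-y_2 .\tag{1.2}$$
The fast equations are linear and asymptotically stable for all $\varepsilon_1,\varepsilon_2>0$, and the reduced system is $\dot x=0$. Let $y(0)=(0,\eta)$ with $\eta\ne0$. Integrating the derivatives of $\varepsilon_1y_1^2+\varepsilon_2y_2^2$ and of $y_1y_2$ gives
$$\int_0^\infty y_1^2\,dt=\frac{\varepsilon_2^2\eta^2}{2\varepsilon_1}.$$
If $\varepsilon_1=\varepsilon_2^3\to0$, the fast variables decay at rate $1/(2\varepsilon_2)$, and $x(t)\to\infty$ for every $t>0$. Thus the reduction fails, however small $\eta$ is.

We prove that strong block D-stability is exactly what is needed. Under this condition both theorems hold whenever $\max_j\varepsilon_j$ is small, with constants that do not depend on the ratios. Moreover, the slow manifold has a Taylor expansion in $(\varepsilon_1,\dots,\varepsilon_m)$, in which no ratios occur. Conversely, every matrix that is not strongly block D-stable is the fast Jacobian of a system for which the approximation fails.

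The proofs do not separate the fast time scales from each other. We express the fast variables through a memory kernel and bound its total mass. The bound involves only the number of fast variables and the norm of a resolvent, so it is the same for all ratios.

Section 2 contains the definitions, and Section 3 the estimate on the kernel. The assumptions are given in Section 4 and the main results in Section 5. Section 6 treats systems in non-standard form and reaction networks. Section 7 discusses long term behaviour and other approaches. The proofs are collected in Section 8.

## 2 Definitions and background

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Smooth means $C^\infty$. A matrix is *Hurwitz* if all its eigenvalues have negative real part.

Let $n=n_1+\dots+n_m$, and let $\mathcal D$ be the set of matrices
$$E=\operatorname{diag}(\varepsilon_1I_{n_1},\dots,\varepsilon_mI_{n_m}),\qquad \varepsilon_j>0 .$$
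Then $\|E\|=\max_j\varepsilon_j$. For $J\subseteq\{1,\dots,m\}$, we denote by $A_J$ the principal submatrix of $A$ formed by the blocks in $J$.

**Definition 2.1** ([1, 18]). A real $n\times n$ matrix $A$ is *block D-stable* if $E^{-1}A$ is Hurwitz for all $E\in\mathcal D$. It is *strongly block D-stable* if all real matrices sufficiently close to $A$ are block D-stable.

Our arguments also apply to other families of scalings.

**Definition 2.2.** A *scaling cone* is a non-empty convex set $\mathcal E$ of invertible real $n\times n$ matrices that is closed under multiplication by positive scalars and open in its linear span. We put $\mathcal E(\varepsilon)=\{E\in\mathcal E:\|E\|<\varepsilon\}$ and
$$\kappa_{\mathcal E}(A)=\sup_{E\in\mathcal E,\ \omega\in\mathbb R}\|(i\omega E-A)^{-1}\|,$$
where the norm is infinite if the inverse does not exist. We say that $A$ is *uniformly hyperbolic on $\mathcal E$* if $\kappa_{\mathcal E}(A)<\infty$. It is *uniformly stable on $\mathcal E$* if, in addition, $E^{-1}A$ is Hurwitz for one $E\in\mathcal E$, and hence by connectedness for all.

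On the ray through the identity, these notions are ordinary hyperbolicity and stability.

*Remark 2.1.* If $\|B\|\le1/(2\kappa_{\mathcal E}(A))$, the Neumann series gives $\kappa_{\mathcal E}(A+B)\le2\kappa_{\mathcal E}(A)$. Eigenvalues cannot cross the imaginary axis along the segment from $A$ to $A+B$. Hence both properties are open, and $\kappa_{\mathcal E}$ is bounded near any compact set of uniformly hyperbolic matrices.

Criteria of the following kind are known [9, 10, 15, 20]. We prove the version we need in Section 8.

**Proposition 2.3.** *Let $A$ be a real $n\times n$ matrix.*

(i) *$A$ is uniformly hyperbolic on $\mathcal D$ if and only if $\det(iE_J-A_J)\ne0$ for every non-empty $J$ and all $\varepsilon_j\ge0$, $j\in J$.*

(ii) *$A$ is uniformly stable on $\mathcal D$ if and only if it is strongly block D-stable.*

*Example 1 (part 1).* The fast Jacobian of (1.2) is block D-stable. Its upper left entry is zero, so the condition in (i) fails for $J=\{1\}$. Hence it is not strongly block D-stable.

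*Example 2 (part 1).* Let all blocks have size one, and consider the following standard matrix from the literature on D-stability (see [15]):
$$A=-\begin{pmatrix}1&0&-50\\1&1&0\\1&1&1\end{pmatrix}.$$
It is Hurwitz, with characteristic polynomial $s^3+3s^2+53s+1$. The principal minors of $-A$ are positive, which gives the condition in (i) for $|J|\le2$. Moreover,
$$\det(iE-A)=1-\varepsilon_1\varepsilon_2-\varepsilon_1\varepsilon_3-\varepsilon_2\varepsilon_3+i(\varepsilon_1+51\varepsilon_2+\varepsilon_3-\varepsilon_1\varepsilon_2\varepsilon_3).$$
If the real part vanishes, then $\varepsilon_2\varepsilon_3\le1$, and the imaginary part is at least $51\varepsilon_2+\varepsilon_3>0$. So $A$ is strongly block D-stable.

## 3 The memory kernel of the fast variables

Let $E$ be invertible and suppose that $M=E^{-1}A$ has no imaginary eigenvalue. Denote by $P_-$ and $P_+$ its stable and unstable spectral projections. For bounded continuous $q$, the equation $E\dot v=Av+q$ has exactly one bounded solution on $\mathbb R$, namely
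$$v(t)=\int_{\mathbb R}G(t-s)q(s)\,ds,\qquad G(t)=\begin{cases}e^{tM}P_-E^{-1},&t>0,\\-e^{tM}P_+E^{-1},&t<0.\end{cases}$$
Thus, in the stable case, the fast variables act on the slow ones as a distributed delay.

Cappelletti and Wiuf [7] use this representation, together with the tail integral of the kernel, to eliminate intermediate species with rates of different orders from reaction networks. Their kernel is non-negative, so its mass can be read off from the inverse of the fast matrix. Ours may oscillate on several time scales. In place of positivity we use the comparison between peak gain and Hankel singular values from linear systems theory [6, 13].

**Lemma 3.1.** *Suppose that $\|(i\omega E-A)^{-1}\|\le\kappa$ for all $\omega\in\mathbb R$, and put*
$$\beta=\frac1{2\kappa\|E\|},\qquad \Gamma=4n\kappa .$$
*Then every eigenvalue $s$ of $M$ satisfies $|\operatorname{Re}s|>\beta$, and*
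$$\int_{\mathbb R}e^{\beta|t|}\|G(t)\|\,dt\le\Gamma .\tag{3.1}$$
*If $M$ is Hurwitz, then also $\|e^{tM}\|\le\Gamma\|A\|e^{-\beta t}$ for $t\ge0$.*

The point is that these bounds do not involve $\|E^{-1}\|$.

## 4 The multiparameter setting

Fix a scaling cone $\mathcal E$ and consider
$$\dot x=f(x,y),\qquad E\dot y=g(x,y),\qquad E\in\mathcal E.\tag{4.1}$$
System (1.1) is the case $\mathcal E=\mathcal D$. Let $U\subseteq\mathbb R^d$ be open and let $h_0\colon U\to\mathbb R^n$ be smooth. We suppose that $f$ and $g$ are smooth near the graph of $h_0$ and that $g(x,h_0(x))=0$. The fast Jacobian is $A(x)=D_yg(x,h_0(x))$, and the *reduced system* is
$$\dot{\bar x}=f(\bar x,h_0(\bar x)).\tag{4.2}$$
Let $K\subset U$ be compact.

**Assumption 1.** For each $x\in K$, the matrix $A(x)$ is uniformly hyperbolic on $\mathcal E$.

**Assumption 2.** For each $x\in K$, the matrix $A(x)$ is uniformly stable on $\mathcal E$.

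For (1.1), Assumption 2 says that $A(x)$ is strongly block D-stable.

*Remark 4.1.* Smooth dependence of $f$ and $g$ on time, on $E$ or on other parameters is covered by adjoining these as slow variables.

## 5 Slow manifolds and convergence results

We first state the extension of Fenichel's theorem.

**Theorem 5.1.** *Let Assumption 1 hold and let $r\ge1$. There exist $\varepsilon_0,\rho,C>0$, an open neighbourhood $\Omega$ of $K$, and a map $h\colon\Omega\times\mathcal E(\varepsilon_0)\to\mathbb R^n$ with the following properties.*

(i) *The map $h$ is $C^r$ jointly in $(x,E)$. Its derivatives of order at most $r$ are bounded by $C$ and extend continuously to $\Omega\times\overline{\mathcal E(\varepsilon_0)}$. Moreover,*
$$\|h(\cdot,E)-h_0\|_{C^r(\Omega)}\le C\|E\| .$$

(ii) *The graph of $h(\cdot,E)$ is locally invariant for (4.1), that is,*
$$E\,D_xh\,f(x,h)=g(x,h).\tag{5.1}$$

(iii) *The graph contains every solution of (4.1) with $x(t)\in\Omega$ and $|y(t)-h_0(x(t))|\le\rho$ for all $t\in\mathbb R$.*

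For (1.1), the slow manifold is therefore a $C^r$ function of $(\varepsilon_1,\dots,\varepsilon_m)$ on the closed cube $[0,\varepsilon_0]^m$. By (5.1), its expansion begins with
$$h=h_0+A^{-1}E\,Dh_0\,f(x,h_0)+O(\|E\|^2).$$

The next result extends Tikhonov's theorem.

**Theorem 5.2.** *Let Assumption 2 hold. The constants in Theorem 5.1 and a constant $c>0$ can be chosen such that the following is true. Let $E\in\mathcal E(\varepsilon_0)$, and let $(x,y)$ solve (4.1) with $x(0)\in\Omega$ and $|y(0)-h_0(x(0))|\le\rho$. Put $\eta=|y(0)-h(x(0),E)|$.*

(i) *As long as $x$ remains in $\Omega$, the solution exists and*
$$|y(t)-h(x(t),E)|\le C\eta\,e^{-ct/\|E\|}.$$

(ii) *If $x(t)\in K$ on $[0,T]$, there is a solution $(x^*,h(x^*,E))$ on the slow manifold with*
$$|x(t)-x^*(t)|\le C\eta\,\|E\|\,e^{-ct/\|E\|},\qquad 0\le t\le T .$$

(iii) *Suppose that the solution of (4.2) with $\bar x(0)=x(0)$ stays in $K$ on $[0,T]$. There are $\varepsilon_T,C_T>0$, independent of $E$ and of the initial value, such that for $\|E\|<\varepsilon_T$ and $0\le t\le T$,*
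$$\begin{aligned}|x(t)-\bar x(t)|&\le C_T\|E\|,\\ |y(t)-h_0(\bar x(t))|&\le C_T\|E\|+C\,|y(0)-h_0(x(0))|\,e^{-ct/\|E\|}.\end{aligned}\tag{5.2}$$

*Remark 5.1.* The proofs show that the constants depend on the cone only through a bound for $\kappa_{\mathcal E}(A(x))$ on a neighbourhood of $K$. Apart from this bound, they depend on $d,n,r$ (and $T$), on the neighbourhood, and on bounds for finitely many derivatives of $f,g,h_0$.

The hypothesis of Theorem 5.2 cannot be weakened for (1.1).

**Theorem 5.3.** *For a real $n\times n$ matrix $A$, the following are equivalent.*

(a) *$A$ is strongly block D-stable.*

(b) *For every smooth $g$ with $g(0)=0$ and $Dg(0)=A$, and every $\eta>0$, there is $\rho>0$ with the following property. For all $E\in\mathcal D$, every solution of $E\dot y=g(y)$ with $|y(0)|<\rho$ satisfies $|y(t)|<\eta$ for $t\ge0$ and tends to zero.*

For the system $\dot x=0$, $E\dot y=g(y)$, multiplying $E$ by a scalar only rescales time. Letting this scalar tend to zero shows that (5.2) implies the property in (b). Hence, if $A$ is not strongly block D-stable, then (5.2) fails for a smooth system whose fast Jacobian equals $A$ everywhere on the critical manifold.

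*Example 1 (part 2).* For (1.2) we have $\det(iE-A)=1-\varepsilon_1\varepsilon_2+i\varepsilon_1$. If $\varepsilon_2<\lambda\varepsilon_1$, its modulus is at least a constant times $1+\varepsilon_1$, while the entries of the adjugate matrix are $O(1+\varepsilon_1)$. So Assumption 2 holds on each cone $\{0<\varepsilon_2<\lambda\varepsilon_1\}$. The reduction can fail only when $\varepsilon_1/\varepsilon_2\to0$.

*Example 2 (part 2).* Theorems 5.1 and 5.2 apply to every system with this fast Jacobian, although $A$ has no diagonal Lyapunov matrix. Indeed, for $u=(2,-4,1)$ and $u'=(8,-4,0)$, the numbers $u_j(Au)_j+u'_j(Au')_j$ are $32$, $8$ and $1$. Hence $PA+A^\top P$ is not negative definite for any positive diagonal $P$.

## 6 Systems in non-standard form

In reaction networks, the small parameters belong to reactions and not to variables. This leads to systems
$$\dot z=F(z)+N(z)E^{-1}R(z),\qquad E\in\mathcal E.\tag{6.1}$$
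Here $F,N,R$ are smooth on an open subset of $\mathbb R^d$, with values in $\mathbb R^d$, $\mathbb R^{d\times n}$ and $\mathbb R^n$. For a single small parameter, see [14]. Put $A=DR\,N$, and let $K$ be a compact subset of $\{R=0\}$.

**Theorem 6.1.** *Suppose that $A(z)$ is uniformly hyperbolic on $\mathcal E$ for each $z\in K$, and let $r\ge1$. There are a neighbourhood $\Omega$ of $K$ in $\mathbb R^d$ and a map $h$ as in Theorem 5.1(i), with $h_0=-A^{-1}DR\,F$, such that the following holds for $Q_E=R-Eh(\cdot,E)$.*

(i) *The set $\mathcal M_E=\{z\in\Omega:Q_E(z)=0\}$ is a locally invariant $C^r$ manifold of codimension $n$. On it,*
$$\dot z=F+Nh=(I-NA^{-1}DR)F+O(\|E\|).$$

(ii) *Suppose that $A(z)$ is uniformly stable for $z\in K$. There are $\rho,c,C>0$ such that every solution with $|R(z(0))|\le\rho$ that stays in $\Omega$ on $[0,T]$ satisfies*
$$e^{cT/\|E\|}|Q_E(z(T))|+\int_0^Te^{ct/\|E\|}|\dot z-F-Nh|\,dt\le C|Q_E(z(0))| .$$

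*The constants are uniform in the sense of Remark 5.1.*

In case (ii), a solution starting in $K$ has $Q_E(z(0))=O(\|E\|)$. By Gronwall's inequality, it is within $O(\|E\|)$ of the solution of $\dot z=(I-NA^{-1}DR)F$, on any compact time interval on which the latter stays in $K$.

*Example 3.* Consider a reaction network whose fast part has mass-action kinetics and is detailed balanced at a fixed $z^*\in\mathbb R^d_{>0}$:
$$\dot z=F(z)+\sum_{l}k_l\nu_l\big[(z/z^*)^{\alpha_l}-(z/z^*)^{\alpha_l+\nu_l}\big].$$
We impose no relation between the constants $k_l>0$, and the reaction vectors $\nu_l$ may be linearly dependent. (For the limit with linearly independent reactions, see [5].) With $\mu=\log(z/z^*)$, the bracket equals $-c_l\,\nu_l^\top\mu$, where $c_l=\int_0^1e^{(\alpha_l+\theta\nu_l)^\top\mu}d\theta>0$.

Go through the reactions in order of decreasing $k_l$, and keep each vector that is independent of those already kept. Let $\nu_{l_1},\dots,\nu_{l_n}$ be the vectors kept, and let $\Sigma$ be the matrix with these columns. Then $\nu_l=\Sigma\lambda_l$, where $(\lambda_l)_j=0$ unless $k_{l_j}\ge k_l$. The system has the form (6.1) with
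$$E=\operatorname{diag}(1/k_{l_j}),\qquad R=-\Sigma^\top\mu,\qquad N=\Sigma WE,\qquad W=\sum_lk_lc_l\lambda_l\lambda_l^\top .$$

On compact subsets of $\mathbb R^d_{>0}$, the matrix $WE$ and its derivatives are bounded independently of the $k_l$, because $|k_lE\lambda_l|\le|\lambda_l|$. Its inverse is bounded too, since $W-\operatorname{diag}(k_{l_j}c_{l_j})$ is positive semidefinite and so $\det(WE)\ge\prod_jc_{l_j}$. Let $H=\Sigma^\top\operatorname{diag}(1/z)\Sigma$, which is positive definite. Then $A=-HWE$, and
$$\|(i\omega E-A)^{-1}\|=\|(WE)^{-1}(i\omega W^{-1}+H)^{-1}\|\le\|(WE)^{-1}\|\,\|H^{-1}\| .$$
Moreover, $E^{-1}A$ is similar to the Hurwitz matrix $-HW$.

Thus Theorem 6.1 applies to the ray through $E$, with constants independent of the $k_l$. Near any compact set of positive equilibria of the fast part, there is an attracting $C^r$ slow manifold as soon as $\min_lk_l$ is large. The partial equilibrium approximation
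$$\dot z=\big(I-\Sigma H^{-1}\Sigma^\top\operatorname{diag}(1/z)\big)F(z)$$
then has error $O(1/\min_lk_l)$.

## 7 Discussion

### 7.1 Long term behaviour

By Theorem 5.1, the vector field on the slow manifold is a $C^r$ perturbation of (4.2) of size $O(\|E\|)$. Hence hyperbolic equilibria and periodic orbits of (4.2) in $K$ persist for all small $E\in\mathcal E$. Under Assumption 2, those that are attracting for (4.2) are attracting for (4.1), by Theorem 5.2. One threshold on $\max_j\varepsilon_j$ serves for all ratios.

### 7.2 Comparison with other approaches, and limitations

Every sequence of parameter vectors has a subsequence along which the parameters fall into separated groups of comparable size. Qualitative convergence can therefore also be approached through the hierarchical theory. The thresholds and manifolds of that theory are attached to one grouping at a time. Theorem 5.1 gives a single family of manifolds that is $C^r$ across all groupings.

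Lyapunov functions of the form $\sum_j\varepsilon_jV_j(y_j)$ need not exist with quadratic $V_j$, as Example 2 shows. When they exist, their level sets degenerate as the ratios become extreme. The difference between bounded and unbounded ratios was already observed for linear stability in [3].

Our results are local in the fast variables: the basin of attraction has a fixed size, but it may be small. In the saddle case we construct the slow manifold only, and we do not claim that Assumption 1 is necessary. Points at which uniform hyperbolicity is lost, such as those in [4], require other methods.

## 8 Proofs

We first prove Proposition 2.3 and the linear estimates, and then the four theorems. Freezing of coefficients [11] and the construction of slow manifolds in exponentially weighted spaces [21] are classical techniques. Here they are combined with Lemma 3.1, so that no constant depends on $E^{-1}$.

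### Proof of Proposition 2.3

(i) Since $A$ is real and $\mathcal D$ is a cone, $\kappa_{\mathcal D}(A)=\infty$ if and only if there are $E_k\in\mathcal D$ and unit vectors $v_k\in\mathbb C^n$ with
$$(iE_k-A)v_k\to0.\tag{8.1}$$
Suppose that this holds. Pass to a subsequence along which $v_k\to v$ and the $j$th parameter of $E_k$ tends to some $\varepsilon_j\in[0,\infty]$. Let $J=\{j:\varepsilon_j<\infty\}$. As $E_kv_k$ is bounded, the blocks of $v$ outside $J$ vanish. Hence $J$ is non-empty and
$$v_J\ne0,\qquad (iE_J-A_J)v_J=0.\tag{8.2}$$

Conversely, assume (8.2) and extend $v_J$ by zero to a vector $v$. Let $\Pi$ be the projection onto the blocks outside $J$. Let $E_k$ have parameters $\varepsilon_j+1/k$ for $j\in J$ and $k$ for $j\notin J$. Then $v_k=v+(ik)^{-1}\Pi Av$ tends to $v$ and satisfies (8.1), up to normalisation.

(ii) A uniformly stable matrix is strongly block D-stable by Remark 2.1. Conversely, let $A$ be strongly block D-stable, and suppose that $\det(iE_J-A_J)=0$ for some $J$ and $E_J\ge0$. Put $E'_J=E_J$ if $A_J$ is invertible, and $E'_J=I$ otherwise. For $\sigma>0$, the polynomial
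$$p(s)=\det\big((s-\sigma)E'_J-A_J\big)$$
is not identically zero. It vanishes at $\sigma+i$ in the first case and at $\sigma$ in the second.

Let $B$ equal $\sigma E'_J$ on the blocks in $J$ and zero elsewhere. Choose $E_k\in\mathcal D$ with $(E_k)_J\to E'_J$ and with the other parameters equal to $k$. If $\nu$ is the total size of the blocks outside $J$, then
$$k^{-\nu}\det(sE_k-A-B)\to s^\nu p(s)$$
locally uniformly in $s$. By Hurwitz's theorem, $E_k^{-1}(A+B)$ has an eigenvalue with positive real part for large $k$. Since $\sigma$ is arbitrarily small, this is a contradiction. $\square$

### Proof of Lemma 3.1

The Neumann series gives $\|(sE-A)^{-1}\|\le2\kappa$ for $|\operatorname{Re}s|\le\beta$. This proves the claim on the eigenvalues. Therefore $\phi(t)=e^{\beta t}G(t)$ is integrable on $\mathbb R$, and its Fourier transform $((i\omega-\beta)E-A)^{-1}$ has norm at most $2\kappa$.

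On $L^2((0,\infty),\mathbb R^n)$, define
$$(\mathcal Hu)(t)=\int_0^\infty\phi(t+s)u(s)\,ds .$$
Up to a reflection, $\mathcal H$ is a compression of the convolution with $\phi$. So $\|\mathcal H\|\le2\kappa$ by Plancherel's theorem. Its range consists of functions $e^{\beta t}e^{tM}P_-\xi$, so its rank is at most $n_-=\operatorname{rank}P_-$. The singular value decomposition gives
$$\phi(t+s)=\sum_{j}\sigma_ju_j(t)v_j(s)^\top,$$
with at most $n_-$ terms, $0<\sigma_j\le2\kappa$, and $u_j,v_j$ of unit norm in $L^2$. These functions lie in the ranges of $\mathcal H$ and its adjoint. They are thus continuous, and we may put $s=t$. By the Cauchy–Schwarz inequality,
$$\int_0^\infty\|\phi(t)\|\,dt=2\int_0^\infty\|\phi(2t)\|\,dt\le2\sum_j\sigma_j\le4n_-\kappa .$$
Reversing time gives the bound $4(n-n_-)\kappa$ on the negative half-line. This proves (3.1).

If $M$ is Hurwitz, then $\frac d{dt}e^{tM}=G(t)A$ for $t>0$. Hence $e^{tM}=-\int_t^\infty G(s)A\,ds$, and the last claim follows from (3.1). $\square$

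### Preliminary results

For a function $v$ on $\mathbb R$, put $\|v\|_\gamma=\sup_te^{-\gamma|t|}|v(t)|$.

**Lemma 8.1.** *Let $E,\kappa,\beta,\Gamma$ be as in Lemma 3.1 and let $0\le\gamma\le\beta/2$. For $t$ in an interval $I$, let $\tilde A(t)$ satisfy $\sup_\omega\|(i\omega E-\tilde A(t))^{-1}\|\le\kappa$. Let $B$ and $q$ be continuous on $I$, with*
$$\|B(s)-\tilde A(t)\|\le\frac1{2\Gamma}\Big(1+\frac\beta2|t-s|\Big),\qquad s,t\in I.\tag{8.3}$$
*Consider the equation $E\dot v=B(t)v+q(t)$.*

(i) *If $I=\mathbb R$, every solution with $\|v\|_\gamma<\infty$ satisfies $\|v\|_\gamma\le2\Gamma\|q\|_\gamma$. If $q$ is bounded, there is exactly one bounded solution.*

(ii) *If $I=[0,T]$, each $E^{-1}\tilde A(t)$ is Hurwitz and $\|\tilde A(t)\|\le a$, then*
$$\sup_Ie^{\gamma t}|v(t)|\le2\Gamma\Big(a|v(0)|+\sup_Ie^{\gamma t}|q(t)|\Big).$$

*Proof.* Fix $t$, and let $G_t$ be the kernel of the pair $E,\tilde A(t)$. As a function of $s$, $v$ solves
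$$E\dot v=\tilde A(t)v+u,\qquad u(s)=(B(s)-\tilde A(t))v(s)+q(s).$$
By (8.3), $\|B(s)-\tilde A(t)\|\le e^{\beta|t-s|/2}/(2\Gamma)$.

(i) We may assume that $\|q\|_\gamma<\infty$, so that $u(s)=O(e^{\beta|s|})$. The homogeneous frozen equation has no non-zero solution with this growth on $\mathbb R$. Hence $v(t)=\int G_t(t-s)u(s)\,ds$. By (3.1),
$$e^{-\gamma|t|}|v(t)|\le\tfrac12\|v\|_\gamma+\Gamma\|q\|_\gamma .$$
This gives the estimate and uniqueness.

For existence, let $\theta_k$ be a periodic $1$-Lipschitz function with $\theta_k(t)=t$ on $[-k,k]$. Composing $\tilde A,B,q$ with $\theta_k$ preserves (8.3). The resulting homogeneous equation has no non-zero periodic solution, by the estimate with $\gamma=0$. So the inhomogeneous equation has a periodic solution $v_k$, and $|v_k|\le2\Gamma\sup|q|$. Along a subsequence $v_k(0)$ converges, and the limit is the initial value of a bounded solution.

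(ii) Here $v(t)=e^{tE^{-1}\tilde A(t)}v(0)+\int_0^tG_t(t-s)u(s)\,ds$. By Lemma 3.1,
$$e^{\gamma t}|v(t)|\le\Gamma a|v(0)|+\tfrac12\sup_Ie^{\gamma s}|v(s)|+\Gamma\sup_Ie^{\gamma s}|q(s)| .\qquad\square$$

We also need a chain rule for finite differences. For a function $z$ of a parameter $\zeta$ and increments $e_1,\dots,e_k$, write $\Delta_iz(\zeta)=z(\zeta+e_i)-z(\zeta)$. Put $\Delta_S=\prod_{i\in S}\Delta_i$ and $\Delta=\Delta_1\cdots\Delta_k$.

**Lemma 8.2.** *Let $\Phi$ be smooth with bounded derivatives, and let $k\ge2$. Suppose that $|\Delta_Sz|\le C\prod_{i\in S}a_i$ for every non-empty proper subset $S$ of $\{1,\dots,k\}$, at every point $\zeta+\sum_{i\in S'}e_i$ with $S'\cap S=\emptyset$. Then, at $\zeta$,*
$$|\Delta\Phi(z)-D\Phi(z)\Delta z|\le C'a_1\cdots a_k,$$
*where $C'$ depends only on $C$, $k$ and the bounds on $\Phi$.*

*Proof.* Let $Z\colon[0,1]^k\to\mathbb R^{\dim z}$ be the multi-affine function that takes the value $z(\zeta+\sum_i\theta_ie_i)$ at each vertex $\theta$. Then
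$$\Delta\Phi(z)=\int_{[0,1]^k}\partial_1\cdots\partial_k\Phi(Z)\,d\theta .$$
Each mixed derivative $\partial_SZ$ is a convex combination of translates of $\Delta_Sz$. So in Faà di Bruno's formula, all terms with two or more factors are $O(a_1\cdots a_k)$. The remaining term is $D\Phi(Z)\Delta z$. We have $|Z-z(\zeta)|\le C\sum_ia_i$, and $|\Delta z|\le2C\prod_{l\ne i}a_l$ for each $i$. Hence replacing $Z$ by $z(\zeta)$ in this term also costs $O(a_1\cdots a_k)$. $\square$

### Proof of Theorem 5.1

Throughout, $C$ denotes constants of the kind described in Remark 5.1. We choose $\rho$ small first, and then $\varepsilon_0$.

*Step 1: localisation.* By Remark 2.1, there are open sets $K\subset\Omega\Subset\Omega'\Subset U$ and $\kappa<\infty$ such that $\kappa_{\mathcal E}(A(x))\le\kappa$ on $\Omega'$. Let $\chi$ be smooth, equal to one on $\Omega$, and compactly supported in $\Omega'$. Put $w=y-h_0(x)$ and $z=(x,w)$. For $x\in\Omega'$ and $|w|$ small, define
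$$\tilde f(z)=\chi(x)f(x,h_0(x)+w),\qquad\tilde g(z)=g(x,h_0(x)+w).$$
Using further cut-off functions, extend $h_0,\tilde f,\tilde g$ to smooth compactly supported functions on the whole space, with $\tilde g(x,0)=0$ and with $\tilde f=0$ for $x\notin\operatorname{supp}\chi$. Extend $A$ as $D_w\tilde g(x,0)$, and put $b=Dh_0\,\tilde f$. We study
$$\dot x=\tilde f(z),\qquad E\big(\dot w+b(z)\big)=\tilde g(z),\tag{8.4}$$
which agrees with (4.1) for $x\in\Omega$ and $|w|$ small.

The second equation reads $E\dot w=A(x)w+\varphi(z)$, where $\varphi=\tilde g-A(x)w-Eb$. On $\{|w|\le\rho\}$,
$$|\varphi|\le C(\rho|w|+\|E\|),\qquad\|D\varphi\|\le C(\rho+\|E\|).\tag{8.5}$$

Let $L\ge1$ be a Lipschitz constant for $\tilde f$, and put $\gamma_0=4L$. For any continuous $w$, a solution of $\dot x=\tilde f(x,w(t))$ that starts in $\Omega'$ stays there and has bounded speed. Since $\beta\to\infty$ as $\|E\|\to0$, we may choose $\varepsilon_0$ such that:

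- $(r+2)\gamma_0\le\beta/2$;
- (8.3) holds with $\tilde A(t)=A(x(t))$ for all such solutions, whenever $\|B(t)-\tilde A(t)\|\le1/(2\Gamma)$.

*Step 2: construction of $h$.* Fix $\xi\in\Omega'$ and $E\in\mathcal E(\varepsilon_0)$. Let $X$ be the space of continuous functions $w\colon\mathbb R\to\mathbb R^n$ with $|w|\le\rho$. It is complete for $\|\cdot\|_{\gamma_0}$. Given $w\in X$, solve $\dot x=\tilde f(x,w)$ with $x(0)=\xi$. Let $\mathcal Tw$ be the bounded solution of
$$E\dot v=A(x)v+\varphi(x,w).$$
By Lemma 8.1(i) and (8.5), $|\mathcal Tw|\le C(\rho^2+\|E\|)\le\rho$.

Let $w,w'\in X$, with corresponding $x,x'$. Integration gives
$$\|x-x'\|_{\gamma_0}\le\tfrac14\big(\|x-x'\|_{\gamma_0}+\|w-w'\|_{\gamma_0}\big).$$
The function $\mathcal Tw-\mathcal Tw'$ solves the linear equation along $x$ with forcing term
$$(A(x)-A(x'))\mathcal Tw'+\varphi(x,w)-\varphi(x',w').$$
Hence $\mathcal T$ has Lipschitz constant $C(\rho+\|E\|)\le\frac12$.

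It follows that (8.4) has exactly one solution $z(t;\xi,E)$ on $\mathbb R$ with $x(0)=\xi$ and $|w|\le\rho$. Applying Lemma 8.1(i) and (8.5) once more gives $\sup|w|\le C\|E\|$. Put
$$y=h_0(x)+w,\qquad h(\xi,E)=y(0;\xi,E).$$
By uniqueness,
$$z(t+\tau;\xi,E)=z\big(t;x(\tau;\xi,E),E\big).\tag{8.6}$$
Thus the graph of $h(\cdot,E)$ is invariant for (8.4). This proves (iii), and it proves (ii) once $h$ is known to be differentiable.

*Step 3: bounds on differences.* We regard $z$ as a function of $\zeta=(\xi,E)\in\Omega'\times\mathcal E(\varepsilon_0)$. Let $1\le k\le r+2$. Take increments $e_1,\dots,e_k$, of which $j$ change only $E$ and the others change only $\xi$, such that all the points involved lie in the domain. We claim that
$$|\Delta z(t)|\le C\pi(t),\qquad\pi(t)=e^{k\gamma_0|t|}\,|e_1|\cdots|e_k|.\tag{8.7}$$
We use induction on $j$ and, for fixed $j$, induction on $k$. Note that bounds of this form for $z$ imply the same bounds for smooth functions of $z$, such as $y$ and $\tilde f(z)$, by Lemma 8.2 with $a_i=e^{\gamma_0|t|}|e_i|$.

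Write $u=(u_1,u_2)=(\Delta x,\Delta w)$. Apply $\Delta$ to (8.4), whose second equation is $E\dot y=\tilde g(z)$. Since $E$ enters linearly,
$$\dot u_1=\Delta\tilde f(z),\qquad E\dot u_2=\Delta\Phi(z)-\sum_ie_i\,\Big(\prod_{l\ne i}\Delta_l\Big)\dot y\,\Big|_{\zeta+e_i}.\tag{8.8}$$
Here $\Phi(z)=A(x)w+\varphi(z)$, with $E$ fixed at its value in $\zeta$. The sum runs over the $j$ increments that change $E$.

We first show that this sum is $O(\pi(t))$. If $j=0$, it is empty. If $j\ge1$, the case $j=0$ of (8.7) is already known. It implies that $y(t;\cdot,E)$ is $C^1$, by the mollification argument in Step 4. Differentiating (8.6) at $\tau=0$ gives
$$\dot y(t;\xi,E)=D_\xi y(t;\xi,E)\,\tilde f\big(z(0;\xi,E)\big).$$
Apply $\prod_{l\ne i}\Delta_l$ and use the product rule for differences. Every difference of $D_\xi y$ that occurs is a limit of difference quotients of $y$ of order at most $k$, with at most $j-1$ increments in $E$. These, and the differences of $\tilde f(z(0))$, are covered by the induction hypothesis. So the sum is $O(\pi(t))$.

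For the other terms in (8.8), use the mean value theorem if $k=1$, and Lemma 8.2 with the induction hypothesis if $k\ge2$. Together with (8.5), this gives
$$|\dot u_1|\le L|u|+C\pi,\qquad|E\dot u_2-A(x(t))u_2|\le C_0(\rho+\|E\|)|u|+C\pi .$$
Here $x(t)$ is the solution with parameter $\zeta$, and $C_0$ does not depend on $k$. The function $u$ is bounded. Moreover, $|u_1(0)|\le|e_1|$ if $k=1$, and $u_1(0)=0$ if $k\ge2$.

Put $\gamma=k\gamma_0$. Integrate the first inequality and apply Lemma 8.1(i) to the second. This yields
$$\|u\|_\gamma\le\Big(\tfrac14+2\Gamma C_0(\rho+\|E\|)\Big)\|u\|_\gamma+C|e_1|\cdots|e_k| .$$
The bracket is at most $\frac12$ for small $\rho$ and $\varepsilon_0$, and (8.7) follows.

*Step 4: regularity.* At $t=0$, (8.7) bounds all difference quotients of $h$ of order at most $r+2$. The mollifications of $h$ therefore have derivatives of these orders bounded by $C$. By the Arzelà–Ascoli theorem, $h$ is $C^{r+1}$ with derivatives bounded by $C$.

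The set $\mathcal E(\varepsilon_0)$ is convex. So the derivatives of order at most $r$ are Lipschitz in $E$ and extend continuously to its closure. By Step 2, the value of $h$ at $E=0$ is $h_0$. This proves (i). $\square$

### Proof of Theorem 5.2

By Remark 2.1, we may assume that $A(x)$ is uniformly stable on $\mathcal E$ for all $x\in\Omega'$. Let $a$ be a bound for $\|A\|$. We work with (8.4), whose solutions exist for all time.

(i) Put $w^*(x)=h(x,E)-h_0(x)$ and $v=w-w^*(x)=y-h(x,E)$. By invariance of the graph,
$$E\dot v=\tilde g(x,w^*+v)-\tilde g(x,w^*)-E\,D_xh\,\big[\tilde f(x,w^*+v)-\tilde f(x,w^*)\big]=B(t)v,$$
where $\|B(t)-A(x(t))\|\le C(|v|+\|E\|)$. So there is $\rho_1>0$ such that (8.3) holds as long as $|v|\le\rho_1$. On such a time interval, Lemma 8.1(ii) gives
$$|v(t)|\le2\Gamma a\,\eta\,e^{-\beta t/2}.\tag{8.9}$$
Since $\eta\le\rho+C\|E\|$, we can decrease $\rho$ and $\varepsilon_0$ so that $\eta$ and $2\Gamma a\eta$ are less than $\rho_1$. By continuity, (8.9) then holds for all $t\ge0$. For small $\rho_1$, the solution also solves (4.1) while $x\in\Omega$. This proves (i) with $c=1/(4\kappa)$.

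(ii) The vector field $V(x)=\tilde f(x,w^*(x))$, extended by zero outside $\Omega'$, has Lipschitz constant at most $C$. By (8.9),
$$\dot x=V(x)+p(t),\qquad|p(t)|\le C\eta e^{-\beta t/2}.$$
Consider the equation
$$u(t)=-\int_t^\infty\big[V(x+u)-V(x)-p\big]\,ds .$$
For large $\beta$, the right side is a contraction for the norm $\sup_{t\ge0}e^{\beta t/2}|u(t)|$. Its fixed point satisfies $|u(t)|\le C\eta\beta^{-1}e^{-\beta t/2}$, and $x^*=x+u$ solves $\dot x^*=V(x^*)$. If $x(t)\in K$ and $\varepsilon_0$ is small, then $x^*(t)\in\Omega$. This proves (ii).

(iii) We have $|V-\tilde f(\cdot,0)|\le C\|E\|$ and $\int_0^\infty|p|\,dt\le C\|E\|$. Gronwall's inequality gives $|x(t)-\bar x(t)|\le C_T\|E\|$ on $[0,T]$. In particular, $x$ stays in $\Omega$ for small $\|E\|$. The estimate for $y$ follows from (i) and Theorem 5.1(i). $\square$

### Proof of Theorem 5.3

Assume (a), and apply Theorem 5.2(i) with $f=0$ and $h_0=0$. By Theorem 5.1(iii), $h=0$. This gives (b) for small $E$, and hence for all $E\in\mathcal D$ by rescaling time.

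Now assume (b). Taking $g(y)=Ay$, we see that $A$ is block D-stable and that $\|e^{tE^{-1}A}\|\le C$ for all $t\ge0$ and $E\in\mathcal D$. Multiplying by $e^{-t}$ and integrating gives $\|(E-A)^{-1}E\|\le C$. Since $(E-A)^{-1}A=(E-A)^{-1}E-I$, it follows that
$$\sup_{E\in\mathcal D}\|(E-A)^{-1}\|<\infty.\tag{8.10}$$

By Proposition 2.3, it suffices to show that $\kappa_{\mathcal D}(A)<\infty$. Suppose not, and take $E_k$, $v_k\to v$ and $J$ as in (8.1) and (8.2).

We claim that $\operatorname{Re}v$ and $\operatorname{Im}v$ are linearly independent. Otherwise we may take $v$ real, and (8.2) gives $A_Jv_J=0$. Let $E'_k$ have parameters $1/k$ in $J$ and $k$ outside $J$. Then
$$(E'_k-A)(v+k^{-1}\Pi Av)\to0,$$
which contradicts (8.10).

By the claim, there are real matrices $B_k\to0$ with $B_kv_k=(iE_k-A)v_k$ for large $k$. Then $y_k(t)=\operatorname{Re}(e^{it}v_k)$ solves $E_k\dot y=(A+B_k)y$. By the claim again, there is $\delta\in(0,1)$ such that $\delta\le|y_k(t)|\le1$ for all $t$ and all large $k$.

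Put $\rho_k=(\delta/4)^k$, and pass to a subsequence of $(E_k,v_k,B_k)$ such that $\|B_k\|\le\rho_k^k$. Let $\psi$ be smooth, equal to one on $\{\delta\le|y|\le1\}$, and supported in $\{\delta/2<|y|<2\}$. Define
$$g(y)=Ay+\sum_k\psi(y/\rho_k)B_ky .$$
The terms of the sum have disjoint supports. The derivatives of order $l$ of the $k$th term are $O(\rho_k^{k+1-l})$. So $g$ is smooth, with $g(0)=0$ and $Dg(0)=A$. But $\rho_ky_k$ is a non-constant periodic solution of $E_k\dot y=g(y)$, and $\rho_k\to0$. This contradicts (b). $\square$

### Proof of Theorem 6.1

Consider the auxiliary system
$$\dot z=F(z)+N(z)y,\qquad E\dot y=DR(z)\big(F(z)+N(z)y\big).$$
It has the form (4.1), with slow variable $z$, fast Jacobian $A$, and critical manifold $y=h_0(z)$ near $K$. Let $h$ be given by Theorem 5.1.

(i) Equation (5.1) says that $DQ_E\,(F+Nh)=0$. Along a solution of (6.1), put $v=E^{-1}Q_E(z)$. Then
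$$\dot z=F+Nh+Nv,\qquad E\dot v=Bv,\qquad B=DQ_E\,N=A-E\,D_zh\,N.\tag{8.11}$$
The equation for $v$ is linear and homogeneous, so $\mathcal M_E$ is locally invariant. For small $E$, the matrix $B$ is invertible, so $DQ_E$ has rank $n$. This proves (i).

(ii) We may assume that $v(0)\ne0$, so that $v$ never vanishes. Put $\tilde A(t)=A(z(t))$, and let $a$ be a bound for $\|A\|$ on $\Omega$. By (8.11), for $s,t\in[0,T]$,
$$\|B(s)-\tilde A(t)\|\le C\Big(\|E\|+|t-s|+\int_0^T|v|\Big).$$
Thus there is $\rho_1>0$ such that (8.3) holds provided $\int_0^T|v|\le\rho_1$. Assume this for the moment.

Put $\gamma=\beta/2$, and solve the adjoint problem
$$E^\top\dot u=-B^\top u-e^{\gamma t}\frac v{|v|},\qquad u(T)=e^{\gamma T}\frac{Ev(T)}{|Ev(T)|}.$$
The hypotheses of Lemma 8.1(ii) are preserved by transposing all matrices and reversing time. The lemma gives $|u(0)|\le2\Gamma(a+1)$. Since $\frac d{dt}(u^\top Ev)=-e^{\gamma t}|v|$, we obtain
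$$e^{\gamma T}|Ev(T)|+\int_0^Te^{\gamma t}|v|\,dt=u(0)^\top Ev(0)\le2\Gamma(a+1)\,|Q_E(z(0))| .$$
We have $|Q_E(z(0))|\le\rho+C\|E\|$, so the right side is less than $\rho_1$ for small $\rho$ and $\varepsilon_0$. By continuity in $T$, the temporary assumption always holds. The estimate in (ii) now follows from (8.11). $\square$
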